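\documentclass[11pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\U}{\mathit{U}}
\newcommand{\UA}{\mathit{UA}}
\newcommand{\ua}{\mathit{ua}}
\newcommand{\id}{\mathit{id}}
\newcommand{\idtoeqv}{\mathit{idtoeqv}}
\newcommand{\isSet}{\mathit{isSet}}
\newcommand{\Aut}{\mathit{Aut}}
\newcommand{\Dec}{\mathit{Dec}}
\newcommand{\swap}{\mathit{swap}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\conj}{\mathit{conj}}
\newcommand{\refl}{\mathtt{refl}}
\newcommand{\ap}{\mathtt{ap}}
\newcommand{\fst}{\mathtt{fst}}
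\newcommand{\inl}{\mathtt{inl}}
\newcommand{\inr}{\mathtt{inr}}
\newcommand{\false}{\mathtt{ff}}
\newcommand{\true}{\mathtt{tt}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\defeq}{\triangleq}
\newcommand{\ct}{\cdot}

\title{Univalence without Computation Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Orton and Pitts showed that, given function extensionality, the
  univalence axiom amounts to three equalities between types together with
  two computation rules. We show that both computation rules can be
  replaced by the bare assumption that the universe is not a set. This
  follows from a dichotomy, proved in intensional Martin-L\"of type theory
  with natural numbers and function extensionality: if equivalent types in
  a universe are equal, then either the universe is univalent, or it is a
  set and $A+\neg A$ holds for all of its types $A$. A single boolean
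  decides which. We then show that, for Tarski-style universes, none of
  the four resulting axioms follows from the others. Finally we determine
  exactly when the conjecture of Orton and Pitts, that naive univalence
  implies univalence, holds.
\end{abstract}

\section{Introduction}\label{sec:int}

Voevodsky's univalence axiom \cite[Section 2.10]{HoTT} makes two demands of
a universe $\U$. The first is that every equivalence $e : A \simeq B$ should
give rise to an equality $\ua(e) : A = B$. On its own this is known as
\emph{naive univalence}. The second is a computation rule: the equality
should remember where it came from, so that coercing along $\ua(e)$ is the
same as applying $e$.

Orton and Pitts \cite{OP} broke each demand into smaller pieces. Assuming
function extensionality, they proved that naive univalence is equivalent to
three of its special cases, and that univalence is equivalent to these
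together with computation rules for two of them. These are axioms (1)--(5)
of Table~\ref{table:axioms}. They conjectured that the computation rules
can be omitted, so that naive univalence already implies univalence.

They cannot simply be omitted. In the \emph{cardinal model} of Bauer and
Winterhalter \cite{Winterhalter} every type is interpreted by a cardinal
number. Equivalent types are then equal, but in only one way, so an equality
remembers nothing about the equivalence which produced it. One might expect
many possibilities between this extreme and univalence. A universe might
remember permutations of finite sets but not of arbitrary sets, or
bijections of sets but not equivalences of higher types.

We prove that there is nothing in between. A universe which is closed under
the usual type formers, including the natural numbers, and which satisfies
naive univalence is \emph{either univalent or a set}. In the second case it
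also satisfies excluded middle in the strong form $\prod_{A:\U}(A+\neg A)$
(Theorem~\ref{thm:main}). The proof is constructive, and its only other
assumption is function extensionality. It follows that
\[
  \text{univalence} \quad\longleftrightarrow\quad
  \text{axioms (1)--(3)} \;\text{ and }\; \neg\,\isSet(\U).
\]
So the two computation rules, each of which ranges over all types in the
universe, give way to one negative statement in which coercion is not
mentioned. In particular axiom (4) can be dropped, and one closed instance
of axiom (5) is enough. If the universe is known to contain a type which is
not a set, or to refute excluded middle, then (1)--(3) suffice by
themselves.

We first fix our notation (Section~\ref{sec:prelim}) and recall what is
known about naive univalence (Section~\ref{sec:naive}); nothing in those two
sections is new. Next we prove the dichotomy and deduce the smaller set of
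axioms (Section~\ref{sec:axi}). We then turn to models, which show that the
axioms are independent (Section~\ref{sec:models}), and end by returning to
the conjecture (Section~\ref{sec:open}).

\paragraph*{Earlier work}
The closest result to ours is \cite[Corollary 4.4]{OP}. It builds on
Licata's observation \cite{Licata}, which uses an argument of Escard\'o,
that naive univalence with its computation rule implies univalence. More
recently, Cavallo and H\"ofer \cite{CH} have split univalence into function
extensionality and \emph{categorical univalence}, and shown that the latter
does not imply the former; and Kraus \cite{Kraus} has characterised
univalence in terms of gluing. Those results are complementary to ours,
since we keep function extensionality and discard all control over coercion.
Booij, Escard\'o, Lumsdaine and Shulman \cite{BELS} derive excluded middle
from failures of parametricity, and Orton and Pitts suggested that this
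might bear on their conjecture. Theorem~\ref{thm:classical} confirms the
link with excluded middle. Other borrowed ideas are credited where they are
used.

\section{Preliminaries}\label{sec:prelim}

Our setting is intensional Martin-L\"of type theory as presented in
\cite[Appendix A.2]{HoTT}. It has $\Pi$-types, $\Sigma$-types, identity
types, $0$, $1$, binary coproducts and $\N$, and cumulative universes
$\U_0 : \U_1 : \cdots$ closed under all of these. The results of \cite{OP}
do not need $0$, coproducts or $\N$, but our proofs use them. As in
\cite{OP}, function extensionality is assumed throughout. We use no
truncations or higher inductive types. The words ``there is'' always denote
a $\Sigma$-type, so anything that we construct is a function of the data
from which it was constructed. We fix a level $i$ and write $\U$ for $\U_i$.

We write $p \ct q$ for concatenation of paths in diagrammatic order,
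$p^{-1}$ for the inverse path, and $f \sim g$ for pointwise equality. A
\emph{loop} is a path of the form $x = x$. A type is a \emph{proposition} if
any two of its elements are equal, and a \emph{set} if its identity types
are propositions; equivalently, if each of its loops equals $\refl$
\cite[Theorem 7.2.1]{HoTT}.

An \emph{equivalence} is a map with contractible fibres, and a map is an
equivalence iff it has a two-sided inverse. Being an equivalence is a
proposition, so pointwise equal equivalences are equal
\cite[Chapter 4]{HoTT}. We use the same name for an equivalence and its
underlying map, and put $\Aut(A) \defeq (A \simeq A)$. This type is in $\U$
when $A$ is. The type $2 \defeq 1+1$ has elements $\false$ and $\true$,
which are exchanged by $\swap : \Aut(2)$.

\begin{definition}[Coercion]
  For $A,B:\U$, the map $\idtoeqv : (A=B) \to (A\simeq B)$ is given by path
  induction, sending $\refl$ to $\id_A$. We write $p_* : A \to B$ for the
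  map underlying $\idtoeqv(p)$. The universe $\U$ is \emph{univalent} if
  $\idtoeqv$ is an equivalence for all $A,B:\U$.
\end{definition}

\begin{definition}[Realised maps and full types]
  Let $A,B:\U$. A path $p : A = B$ \emph{realises} $f : A \to B$ if
  $p_* \sim f$. The type $A$ is \emph{full} if every $e:\Aut(A)$ is realised
  by some loop.
\end{definition}

\begin{definition}[Left cancellable maps]
  A map $m : A \to X$ is \emph{left cancellable} if there is a term of type
  $\prod_{a,b:A}(m(a)=m(b) \to a=b)$.
\end{definition}

No coherence is asked of this term. In particular every map with a
retraction is left cancellable, although it need not be an embedding.

The type formers act on paths in any universe, and we can compute coercion
along the resulting paths.

\begin{lemma}\label{lem:coerce}
  Let $A,X,Y:\U$.
  \begin{enumerate}[(a)]
  \item For composable paths in $\U$ we have
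    $(p\ct q)_* \sim q_*\circ p_*$, and $(p^{-1})_*$ is inverse to $p_*$.
  \item Given $C,D:X\to\U$ and $\alpha:\prod_{x:X}C(x)=D(x)$, there is a
    path $\Sigma\alpha : \sum_{x:X}C(x)=\sum_{x:X}D(x)$ such that
    $(\Sigma\alpha)_*(x,c)=(x,\alpha(x)_*(c))$ for all $x$ and $c$.
  \item Given $p:X=Y$, there is a path $\pre(p):(Y\to A)=(X\to A)$ such
    that $\pre(p)_*(w)=w\circ p_*$ for all $w:Y\to A$.
  \item Given $p:X=Y$, there is a path $\conj(p):(X\to X)=(Y\to Y)$ such
    that $\conj(p)_*(\ell_*)=(p^{-1}\ct\ell\ct p)_*$ for all $\ell:X=X$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Parts (a), (c) and (d) follow by path induction, with
  $\pre(\refl)\defeq\refl$ and $\conj(\refl)\defeq\refl$. For (b), function
  extensionality makes the canonical map $(C=D)\to(C\sim D)$ an equivalence
  \cite[Section 4.9]{HoTT}. So we may assume that $\alpha$ is the image of a
  path $C=D$, and then that this path is $\refl$. In that case take
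  $\Sigma\alpha\defeq\refl$.
\end{proof}

\begin{definition}[Graphs]\label{def:graph}
  The \emph{graph} of a map $m:A\to X$ between types in $\U$ is
  \[ T(m) \defeq \sum_{x:X}\sum_{a:A} (m(a)=x) \;:\; \U. \]
  Define $\eta_m:A\to T(m)$ and $\pi_m:T(m)\to A$ by
  $\eta_m(a)\defeq(m(a),a,\refl)$ and $\pi_m(x,a,r)\defeq a$.
\end{definition}

These two maps are mutually inverse, by path induction on $r$. The third
component of $t:T(m)$ shows that
\begin{equation}\label{eq:graph}
  m(\pi_m(t))=\fst(t). \tag{G}
\end{equation}

\section{Naive univalence}\label{sec:naive}

Here we state the decomposition that we are going to improve, and record the
elementary properties of naive univalence.

\begin{definition}[Naive univalence]
  \emph{Naive univalence} for $\U$ is the type
  \[ \UA \defeq \prod_{A,B:\U}\bigl((A\simeq B)\to(A=B)\bigr). \]
\end{definition}

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.2}
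\begin{tabular}{|cll|}
  \hline
  & Axiom & Statement\\
  \hline
  (1) & $\mathit{unit}$ & $A=\sum_{a:A}1$\\
  (2) & $\mathit{flip}$ &
    $\sum_{a:A}\sum_{b:B}C\,a\,b=\sum_{b:B}\sum_{a:A}C\,a\,b$\\
  (3) & $\mathit{contract}$ & $\mathit{isContr}(A)\to A=1$\\
  \hline
  (4) & $\mathit{unit}\beta$ & $\mathit{unit}_*(a)=(a,*)$\\
  (5) & $\mathit{flip}\beta$ & $\mathit{flip}_*(a,b,c)=(b,a,c)$\\
  \hline
  (6) & $\mathit{nonset}$ & $\neg\,\isSet(\U)$\\
  \hline
\end{tabular}
\caption{Axioms (1)--(5) are those of \cite{OP}, quantified over all
  $A,B:\U$, $C:A\to B\to\U$ and all elements $a,b,c$. We replace (4) and (5)
  by (6).}
\label{table:axioms}
\end{table}

\begin{theorem}[{Orton and Pitts \cite[Theorem 4.1 and Corollary 4.4]{OP}}]
  \label{thm:op}
  The conjunction of axioms (1)--(3) holds iff $\UA$ does. The conjunction
  of axioms (1)--(5) holds iff $\U$ is univalent.
\end{theorem}

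A term $\ua:\UA$ need not send identity maps to $\refl$. There is a standard
way to correct this, used for example in \cite[Lemma 3.4]{OP}.

\begin{definition}[Normalisation]\label{def:nu}
  Given $\ua:\UA$ and $e:A\simeq B$, put
  $\nu(e)\defeq\ua(e)\ct\ua(\id_B)^{-1} : A=B$.
\end{definition}

\begin{lemma}\label{lem:nu}
  The map $\nu$ has the following properties.
  \begin{enumerate}[(a)]
  \item If $p:A=B$ realises $e:A\simeq B$ then $\nu(e)=p$. In particular
    $\nu(\idtoeqv(p))=p$.
  \item If $p,q:A=B$ and $p_*\sim q_*$ then $p=q$.
  \item Let $p:A=A'$, $q:B=B'$, $e:A\simeq B$ and $e':A'\simeq B'$. If
    $q_*\circ e\sim e'\circ p_*$ then $\nu(e)\ct q=p\ct\nu(e')$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (a) we may assume that $p$ is $\refl$. Then $e=\id$, and so
  $\nu(e)=\ua(\id)\ct\ua(\id)^{-1}=\refl$. For (b), both paths realise
  $\idtoeqv(p)$, so both are equal to $\nu(\idtoeqv(p))$. For (c) we may
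  assume that $p$ and $q$ are $\refl$. Then $e=e'$, and so $\nu(e)=\nu(e')$.
\end{proof}

So $\nu$ gives the right answer on every equivalence that is realised. The
difficulty is to find out which equivalences these are.

\section{A smaller set of axioms}\label{sec:axi}

In this section we show that axioms (1), (2), (3) and (6) are equivalent to
univalence. Until the end of the proof of Theorem~\ref{thm:main} we fix a
term $\ua:\UA$, with normalisation $\nu$.

The proof rests on two constructions. The first restricts a loop at a type
$X$ to a loop at a type mapping into $X$. The second shows that a type is
full whenever its elements can be told apart by maps into a loop space of
$\U$. Starting from any non-trivial loop, we use them to show in turn that
the integers, every type of the form $\Aut(A)$, and finally all types are
full.

\subsection{The restriction lemma}

As in the proof of \cite[Theorem 4.1]{OP}, we replace a type by the graph of
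a map out of it and then work one fibre at a time.

\begin{lemma}\label{lem:graph}
  Let $m:A\to X$ and $m':B\to Y$ be maps between types in $\U$. Suppose that
  $e:A\simeq B$ and $p:X=Y$ satisfy $m'\circ e\sim p_*\circ m$. Then there
  is a path $r:T(m)=T(m')$ such that $\fst(r_*(t))=p_*(\fst(t))$ for all
  $t:T(m)$.
\end{lemma}
\begin{proof}
  By path induction we may assume that $Y$ is $X$ and $p$ is $\refl$, so
  that $m'\circ e\sim m$. For each $x:X$ we then have equivalences
  \[
    \sum_{a:A}(m(a)=x)\;\simeq\;\sum_{a:A}(m'(e(a))=x)
    \;\simeq\;\sum_{b:B}(m'(b)=x).
  \]
  Let $\alpha(x)$ be the result of applying $\nu$ to their composite, and
  put $r\defeq\Sigma\alpha$. Whatever the maps $\alpha(x)_*$ may be, $r_*$
  preserves first components by Lemma~\ref{lem:coerce}(b).
\end{proof}

\begin{lemma}[Restriction lemma]\label{lem:restrict}
  For every map $m:A\to X$ between types in $\U$ there is
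  $\theta_m:\Aut(A)$ with the following property. If $e:\Aut(A)$ and
  $p:X=X$ satisfy $m\circ e\sim p_*\circ m$, then there is $q:A=A$ with
  \[ m\circ\theta_m\circ q_* \;\sim\; m\circ e\circ\theta_m. \]
  When $m$ is left cancellable we therefore have
  $\theta_m\circ q_*\sim e\circ\theta_m$.
\end{lemma}
\begin{proof}
  Put $u\defeq\nu(\eta_m):A=T(m)$ and $\theta_m\defeq\pi_m\circ u_*$, which
  is a composite of equivalences. Given $e$ and $p$, take $r:T(m)=T(m)$ from
  Lemma~\ref{lem:graph} and put $q\defeq u\ct r\ct u^{-1}$. For $a:A$ we
  calculate:
  \begin{align*}
    m(\theta_m(q_*(a)))
      &= m(\pi_m(r_*(u_*(a)))) &&\text{by Lemma \ref{lem:coerce}(a)}\\
      &= \fst(r_*(u_*(a))) &&\text{by \eqref{eq:graph}}\\
      &= p_*(\fst(u_*(a))) &&\text{by Lemma \ref{lem:graph}}\\
      &= p_*(m(\theta_m(a))) &&\text{by \eqref{eq:graph}}\\
      &= m(e(\theta_m(a))) &&\text{by assumption.}\qedhere
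  \end{align*}
\end{proof}

For left cancellable $m$ this realises a conjugate of $e$ rather than $e$
itself. However, $\theta_m$ depends only on $m$, so we can compensate for it
when one map $m$ serves for all $e$.

\begin{corollary}\label{cor:restrict}
  Let $m:A\to X$ be a left cancellable map between types in $\U$. Suppose
  that for every $e:\Aut(A)$ there is $p:X=X$ with
  $m\circ e\sim p_*\circ m$. Then $A$ is full.
\end{corollary}
\begin{proof}
  Given $f:\Aut(A)$, apply Lemma~\ref{lem:restrict} to
  $e\defeq\theta_m\circ f\circ\theta_m^{-1}$. We obtain $q:A=A$ with
  $\theta_m\circ q_*\sim\theta_m\circ f$, and hence $q_*\sim f$.
\end{proof}

\subsection{Marking elements with loops}

\begin{definition}[Separation]
  For $A,Z:\U$ and $a,b:A$ define
  \[ a\approx_Z b \;\defeq\; \prod_{d:A\to(Z=Z)} d(a)=d(b). \]
  We say that $Z$ \emph{separates} $A$ if $a\approx_Z b$ implies $a=b$ for
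  all $a,b:A$.
\end{definition}

We will not need $a\approx_Z b$ to belong to $\U$.

The idea of the next lemma is to represent the elements of $A$ by loops at
an auxiliary type $Y$. For an automorphism $g$ of $Y$ we do not know how
$\nu(g)$ acts on the elements of $Y$. But Lemma~\ref{lem:nu}(c) does tell us
how it acts, by conjugation, on a family of loops that $g$ permutes.

\begin{lemma}[Marking lemma]\label{lem:mark}
  For all $A,Z:\U$ there are $X:\U$ and $m:A\to X$ such that:
  \begin{enumerate}[(a)]
  \item $m(a)=m(b)$ implies $a\approx_Z b$, for all $a,b:A$;
  \item for every $e:\Aut(A)$ there is $p:X=X$ with
    $m\circ e\sim p_*\circ m$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Define three types in $\U$ by
  \[
    K\defeq (A\to\Aut(Z)),\qquad Y\defeq\sum_{k:K}Z,\qquad X\defeq (Y\to Y).
  \]
  For $a:A$ let $\tau(a)\defeq\Sigma(\lambda k.\,\nu(k(a))) : Y=Y$, and put
  $m(a)\defeq\tau(a)_*$. By Lemma~\ref{lem:coerce}(b),
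  \begin{equation}\label{eq:tau}
    \tau(a)_*(k,z)=\bigl(k,\;\nu(k(a))_*(z)\bigr). \tag{M}
  \end{equation}

  For (a), suppose that $m(a)=m(b)$ and let $d:A\to(Z=Z)$. Put
  $k\defeq\idtoeqv\circ d:K$, so that $\nu(k(x))=d(x)$ for all $x:A$ by
  Lemma~\ref{lem:nu}(a). Evaluating $m(a)$ and $m(b)$ at $(k,z)$ and
  applying the second projection $Y\to Z$, we get $d(a)_*(z)=d(b)_*(z)$ for
  every $z:Z$. Hence $d(a)=d(b)$ by Lemma~\ref{lem:nu}(b).

  For (b), given $e:\Aut(A)$ define $g:Y\to Y$ by
  $g(k,z)\defeq(k\circ e^{-1},z)$. This is an equivalence, with inverse
  $(k,z)\mapsto(k\circ e,z)$. For each $a:A$, equation \eqref{eq:tau} gives
  \begin{align*}
    \tau(e(a))_*(g(k,z))
      &= \bigl(k\circ e^{-1},\;\nu(k(e^{-1}(e(a))))_*(z)\bigr)\\
      &= \bigl(k\circ e^{-1},\;\nu(k(a))_*(z)\bigr)\\
      &= g(\tau(a)_*(k,z)).
  \end{align*}
  By Lemma~\ref{lem:nu}(c) it follows that
  $\nu(g)\ct\tau(e(a))=\tau(a)\ct\nu(g)$. Now put
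  $p\defeq\conj(\nu(g)):X=X$, which does not depend on $a$. Then
  Lemma~\ref{lem:coerce}(d) gives
  \[
    m(e(a))=\tau(e(a))_*=\bigl(\nu(g)^{-1}\ct\tau(a)\ct\nu(g)\bigr)_*
    =p_*(m(a))
  \]
  for all $a:A$.
\end{proof}

\begin{corollary}\label{cor:sep}
  If $A:\U$ is separated by some $Z:\U$ then $A$ is full.
\end{corollary}
\begin{proof}
  The map $m$ of Lemma~\ref{lem:mark} is left cancellable by part (a), and
  part (b) is the remaining hypothesis of Corollary~\ref{cor:restrict}.
\end{proof}

\subsection{From one loop to univalence}

Call a loop $\ell$ \emph{non-trivial} if $\neg(\ell=\refl)$.

\begin{lemma}\label{lem:dec}
  If $\U$ has a non-trivial loop then every $A:\U$ with decidable equality
  is full.
\end{lemma}
\begin{proof}
  Let $\ell:Z=Z$ be non-trivial. By Corollary~\ref{cor:sep} it is enough to
  show that $Z$ separates $A$. Suppose that $a\approx_Z b$, and define
  $d(x)$ to be $\ell$ if $a=x$ and $\refl$ otherwise. If $\neg(a=b)$ then
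  $\ell=d(a)=d(b)=\refl$, which is impossible. Since $a=b$ is decidable, it
  holds.
\end{proof}

To reach types without decidable equality we use the integers. Let
$\Int\defeq\N+\N$, where $\inl(n)$ stands for $n$ and $\inr(n)$ for $-n-1$.
This type has decidable equality, and the successor map $n\mapsto n+1$ is an
automorphism of it. For $e:\Aut(A)$ define maps $e^n:A\to A$ by
\[
  e^0\defeq\id,\qquad e^{n+1}\defeq e^n\circ e,\qquad
  e^{-n-1}\defeq e^{-n}\circ e'\qquad(n\geq 0),
\]
where $e'$ is the inverse of $e$. By cases on the sign of $n$ we have
$e^{n+1}\sim e^n\circ e$ for all $n:\Int$.

\begin{lemma}\label{lem:detect}
  Suppose that the successor map on $\Int$ is realised. Then for every
  $A:\U$ there is a map $L:\Aut(A)\to(A=A)$ such that, for all $e:\Aut(A)$,
  we have $L(e)=\refl$ iff $e\sim\id$.
\end{lemma}
\begin{proof}
  Let $s:\Int=\Int$ realise the successor map. Given $e:\Aut(A)$, consider
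  the map that sends an element to its orbit:
  \[ m_e:A\to(\Int\to A),\qquad m_e(a)\defeq\lambda n.\,e^n(a). \]
  Evaluation at $0$ is a retraction of $m_e$, so $m_e$ is left cancellable.
  By Lemma~\ref{lem:coerce}(c),
  \[
    m_e(e(a))=\lambda n.\,e^{n+1}(a)=m_e(a)\circ s_*=\pre(s)_*(m_e(a)).
  \]
  The restriction lemma therefore yields an automorphism
  $\theta\defeq\theta_{m_e}$ and a loop at $A$, which we take to be $L(e)$,
  such that
  \[ \theta\circ L(e)_*\sim e\circ\theta. \]
  If $L(e)=\refl$ then $\theta\sim e\circ\theta$, and so $e\sim\id$.
  Conversely, if $e\sim\id$ then $\theta\circ L(e)_*\sim\theta$. Hence
  $L(e)_*\sim\id$, and $L(e)=\refl$ by Lemma~\ref{lem:nu}(b).
\end{proof}

Here $\theta$ depends on $e$, so we cannot remove it as we did in
Corollary~\ref{cor:restrict}. But conjugation does not affect whether a map
is the identity, and a test for being the identity is all that we need in
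order to separate a group.

\begin{lemma}\label{lem:aut}
  Suppose that the successor map on $\Int$ is realised. Then $\Aut(A)$ is
  full for every $A:\U$.
\end{lemma}
\begin{proof}
  We show that $A$ separates $\Aut(A)$ and apply Corollary~\ref{cor:sep}.
  Let $f,g:\Aut(A)$ satisfy $f\approx_A g$. With $L$ as in
  Lemma~\ref{lem:detect}, define $d:\Aut(A)\to(A=A)$ by
  $d(h)\defeq L(g^{-1}\circ h)$. Then
  \[ L(g^{-1}\circ f)=d(f)=d(g)=L(g^{-1}\circ g)=\refl. \]
  So $g^{-1}\circ f\sim\id$, and therefore $f=g$.
\end{proof}

\begin{lemma}\label{lem:all}
  Let $A:\U$. If $\Aut(A)$ is full then so is $A$.
\end{lemma}
\begin{proof}
  Define $m:A\to(\Aut(A)\to A)$ by $m(a)\defeq\lambda h.\,h(a)$. Evaluation
  at $\id$ is a retraction of $m$, so $m$ is left cancellable. Given
  $e:\Aut(A)$, the map $h\mapsto h\circ e$ is an automorphism of $\Aut(A)$,
  with inverse $h\mapsto h\circ e^{-1}$. By assumption some loop $r$
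  realises it. Then
  \[ m(e(a))=\lambda h.\,h(e(a))=m(a)\circ r_*=\pre(r)_*(m(a)) \]
  for all $a:A$, and Corollary~\ref{cor:restrict} applies.
\end{proof}

\begin{theorem}\label{thm:loop}
  If $\U$ has a non-trivial loop then $\nu$ is a two-sided inverse of
  $\idtoeqv$, and so $\U$ is univalent.
\end{theorem}
\begin{proof}
  The successor map on $\Int$ is realised by Lemma~\ref{lem:dec}. So every
  type in $\U$ is full by Lemmas~\ref{lem:aut} and~\ref{lem:all}.

  Let $e:A\simeq B$ and put $u\defeq\nu(e)$. The automorphism
  $(u^{-1})_*\circ e$ of $A$ is realised by some $q:A=A$, and then $q\ct u$
  realises $e$ by Lemma~\ref{lem:coerce}(a). Lemma~\ref{lem:nu}(a) gives
  $\nu(e)=q\ct u$. Thus $\nu(e)$ realises $e$, that is,
  $\idtoeqv(\nu(e))=e$. The other inverse law is part of
  Lemma~\ref{lem:nu}(a).
\end{proof}

\subsection{Testing for loops}

Constructively, knowing that $\U$ is not a set does not obviously provide a
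non-trivial loop. We now show that there is only one place where we need to
look for one.

\begin{definition}[The test boolean]
  Let $\chi\defeq\nu(\swap)_*(\false):2$.
\end{definition}

\begin{lemma}\label{lem:set}
  If $\chi=\false$ then $\U$ is a set.
\end{lemma}
\begin{proof}
  First, every $q:2=2$ satisfies $q_*\sim\id$. Indeed, by case analysis on
  its two values, the equivalence $q_*$ is pointwise equal to $\id$ or to
  $\swap$. In the second case $\nu(\swap)=q$ by Lemma~\ref{lem:nu}(a), so
  $\chi=q_*(\false)=\true$, contrary to our assumption.

  Now let $Z:\U$ and $\ell:Z=Z$. Take $m:2\to X$ from the marking lemma,
  applied to the types $2$ and $Z$. By part (b) of that lemma and the
  restriction lemma there is $q:2=2$ with
  \[ m\circ\theta_m\circ q_*\sim m\circ\swap\circ\theta_m. \]
  Evaluating at $\theta_m^{-1}(\false)$ and using $q_*\sim\id$, we get
  $m(\false)=m(\true)$. Hence $\false\approx_Z\true$. Applying this to the
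  map $d$ with $d(\false)\defeq\ell$ and $d(\true)\defeq\refl$ gives
  $\ell=\refl$.
\end{proof}

\subsection{Universes that are sets}

Write $\Dec(\U)\defeq\prod_{A:\U}(A+\neg A)$. This is excluded middle for all
types, not only for propositions, so it includes a global choice operator
$\prod_{A:\U}(\neg\neg A\to A)$. If $\U$ is univalent then $\neg\Dec(\U)$
\cite[Corollary 3.2.7]{HoTT}.

The following proof has three steps, the first of which is standard. The
second tests a proposition $P$ by means of the type $1+P$, as in
\cite[Theorem 1]{BELS}. The third uses the fixed points of a weakly constant
map, an idea of Kraus, Escard\'o, Coquand and Altenkirch \cite{KECA}.

\begin{theorem}\label{thm:classical}
  If $\U$ is a set then every type in $\U$ is a set and $\Dec(\U)$ holds.
\end{theorem}
\begin{proof}
  \emph{Every $A:\U$ is a set.} Fix $a:A$ and define $C:A\to\U$ by
  $C(x)\defeq(a=x)$. By path induction, $(\ap_C(r))_*(\refl)=r$ for all
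  $r:a=x$. If $r$ is a loop then $\ap_C(r)$ is a loop in $\U$, and so equals
  $\refl$. Hence $r=\refl$.

  \emph{Every proposition $P:\U$ is decidable.} Define $f:1+P\to 2$ by
  $f(\inl(*))\defeq\false$ and $f(\inr(w))\defeq\true$. Define
  $m,m':1+P\to(P\to 2)$ by
  \[
    m(x)\defeq\lambda w.\,f(x),\qquad m'(x)\defeq\lambda w.\,\swap(f(x)).
  \]
  Without knowing anything about $P$ we can form
  \[
    v\defeq\nu(\eta_{m'}\circ\pi_m):T(m)=T(m'),\qquad
    t\defeq\eta_m(\inl(*)),\qquad
    y\defeq\pi_{m'}(v_*(t)):1+P.
  \]
  We claim that $P$ implies $f(y)=\true$. Suppose that $w:P$. Then $f$ is an
  equivalence, and $e\defeq f^{-1}\circ\swap\circ f$ satisfies
  $m'\circ e\sim m$. Lemma~\ref{lem:graph}, with $p\defeq\refl$, gives a
  path $T(m)=T(m')$ whose coercion preserves first components. This path
  equals $v$, because $\U$ is a set. Using \eqref{eq:graph} we obtain
  \[ m'(y)=\fst(v_*(t))=\fst(t)=m(\inl(*)). \]
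  Evaluating at $w$ gives $\swap(f(y))=\false$, which proves the claim. Now
  inspect $y$. If it has the form $\inr(w)$ then $P$ holds. If it is
  $\inl(*)$ then $f(y)=\false$, and so $\neg P$ by the claim.

  \emph{Every $A:\U$ is decidable.} By the first two steps $A$ has decidable
  equality. Consider the type
  \[ E\defeq\bigl((1+(A\times\N))\simeq(A\times\N)\bigr):\U. \]
  There is a map $E\to A$, sending $h$ to $\fst(h(\inl(*)))$. There is also
  a map $A\to E$, sending $a$ to the equivalence
  \[
    \inl(*)\mapsto(a,0),\qquad
    \inr(x,n)\mapsto
    \begin{cases}
      (x,n+1)&\text{if }x=a\\
      (x,n)&\text{otherwise.}
    \end{cases}
  \]
  (When $x=a$ its inverse sends $(x,0)$ to $\inl(*)$ and $(x,n+1)$ to
  $\inr(x,n)$; otherwise it sends $(x,n)$ to $\inr(x,n)$.)

  The map $\varphi\defeq\idtoeqv\circ\nu:E\to E$ factors through an identity
  type of the set $\U$, so $\varphi(h)=\varphi(h')$ for all $h,h':E$. Let
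  $F\defeq\sum_{h:E}(\varphi(h)=h)$, a type in $\U$. Any two fixed points of
  $\varphi$ are equal, and $E$ is a set, so $F$ is a proposition. Every
  $\varphi(h)$ is a fixed point, which gives a map $E\to F$, and projection
  gives $F\to E$. So $A$ is logically equivalent to the proposition $F$,
  which is decidable by the second step.
\end{proof}

\subsection{The dichotomy}

\begin{theorem}\label{thm:main}
  Given $\ua:\UA$, exactly one of the following holds.
  \begin{enumerate}[(I)]
  \item $\U$ is univalent, and $\nu$ is the inverse of $\idtoeqv$.
  \item $\U$ is a set, every type in $\U$ is a set, and $\Dec(\U)$ holds.
  \end{enumerate}
  More precisely, (I) holds iff $\chi=\true$, and (II) holds iff
  $\chi=\false$.
\end{theorem}
\begin{proof}
  If $\chi=\true$ then coercion along $\nu(\swap)$ moves $\false$. So this
  loop is non-trivial, and (I) follows from Theorem~\ref{thm:loop}. If
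  $\chi=\false$ then (II) follows from Lemma~\ref{lem:set} and
  Theorem~\ref{thm:classical}. Conversely, (I) gives
  $\chi=\swap(\false)=\true$, while (II) gives $\nu(\swap)=\refl$ and hence
  $\chi=\false$.
\end{proof}

We now drop the standing assumption of naive univalence.

\begin{corollary}\label{cor:axioms}
  The following are logically equivalent:
  \begin{enumerate}[(a)]
  \item $\U$ is univalent;
  \item axioms (1)--(3) hold, together with the single instance
    $\mathit{flip}_*(\false,\true,*)=(\true,\false,*)$ of axiom (5), in
    which $A$ and $B$ are $2$ and $C$ is constantly $1$;
  \item axioms (1), (2), (3) and (6) hold;
  \item axioms (1)--(3) hold and $\neg\Dec(\U)$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  By Theorem~\ref{thm:op}, (a) implies (b), and together with
  \cite[Corollary 3.2.7]{HoTT} it implies (d). The instance of
  $\mathit{flip}$ in (b) is a loop in $\U$ whose coercion moves a point, so
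  (b) implies (c). Finally, each of (c) and (d) provides a term of type
  $\UA$ by Theorem~\ref{thm:op}, and contradicts case (II) of
  Theorem~\ref{thm:main}. So each of them implies (a).
\end{proof}

\begin{corollary}\label{cor:nonset}
  Suppose that $\U_i$ contains a type which is not a set. Then axioms
  (1)--(3) for $\U_i$ hold iff $\U_i$ is univalent. In particular this is so
  whenever some $\U_j$ with $j<i$ is univalent.
\end{corollary}
\begin{proof}
  The hypothesis rules out case (II), so the first statement follows from
  Theorems~\ref{thm:op} and~\ref{thm:main}. For the second, $\U_j:\U_i$, and
  a univalent universe is not a set by Corollary~\ref{cor:axioms}.
\end{proof}

\section{Applications in models of type theory}\label{sec:models}

The purpose of the axioms in \cite{OP} was to ease the verification of
univalence in models. Checking (4) and (5) means unfolding the construction
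of $\mathit{unit}$ and $\mathit{flip}$ far enough to calculate coercion along
them, as is done for cubical sets in \cite[Section 5]{OP}. By
Corollary~\ref{cor:nonset} this calculation is unnecessary in any model of
our type theory which validates $\neg\,\isSet(A)$ for one small type $A$. Any
terms at all of types (1)--(3) will do. In the other direction,
Theorem~\ref{thm:classical} shows that a model with uniqueness of identity
proofs can validate (1)--(3) only if it validates excluded middle and global
choice for small types.

In the rest of this section we use models to show that no axiom can be
deleted from Corollary~\ref{cor:axioms}(c). The metatheory is ZFC with a
sequence $\kappa_0<\kappa_1<\cdots$ of inaccessible cardinals.

\subsection{Example: the cardinal model}

Case (II) of the dichotomy does occur. The model which shows this is not
ours, but we recall a version of it that fits our conventions on universes.

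\begin{theorem}[after Bauer and Winterhalter \cite{Winterhalter}]
  \label{thm:card}
  The type theory of Section~\ref{sec:prelim} has a model in which $0$ has
  no closed terms, every type is a set, and every universe satisfies naive
  univalence.
\end{theorem}
\begin{proof}
  Let $\kappa\defeq\sup_j\kappa_j$, and let $\alpha\mapsto c(\alpha)$
  enumerate the cardinals, including the finite ones, in increasing order.
  Call $\alpha$ the \emph{code} of $c(\alpha)$. By inaccessibility,
  $c(\kappa_j)=\kappa_j$, and the cardinals below $\kappa_j$ are exactly
  those with codes below $\kappa_j$. For each set in $V_\kappa$ fix a
  bijection with its cardinal.

  A context is a set $\Gamma$. A type over $\Gamma$ is a function $A$ from
  $\Gamma$ to the ordinals whose values all lie below some $\kappa_j$. A
  term of type $A$ is a function $a$ on $\Gamma$ with
  $a(\gamma)\in c(A(\gamma))$. Context extension is the disjoint union of
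  the sets $c(A(\gamma))$, and substitution is precomposition. Interpret
  $\U_j$ by the constant function with value $\kappa_j$. Its terms are
  precisely the types with values below $\kappa_j$, so these universes form
  a cumulative hierarchy.

  To interpret a type former at $\gamma$, apply the usual set-theoretic
  construction to the cardinals involved and take the code of the
  cardinality of the result. Transfer the constructors and eliminators along
  the fixed bijections. This preserves the computation rules. It commutes
  with substitution because it depends only on the values at $\gamma$, and
  each $\U_j$ is closed under it by inaccessibility. An identity type has
  value $1$ at $\gamma$ if its endpoints agree there, and $0$ otherwise, so
  function extensionality holds and all types are sets. Finally, if
  $A\simeq B$ is inhabited at $\gamma$ then the cardinals $c(A(\gamma))$ and
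  $c(B(\gamma))$ are in bijection. Hence $A(\gamma)=B(\gamma)$, which
  validates naive univalence.
\end{proof}

\subsection{Independence of the axioms}

For the other three axioms it is convenient to use \emph{Tarski-style}
universes. By this we mean a type $V$ of codes and a family
$\mathit{El}$ of types over $V$, with an operation on codes for each type
former which $\mathit{El}$ decodes definitionally. The axioms are then read
as statements about equality of codes. The proofs of Theorem~\ref{thm:main}
and Corollary~\ref{cor:axioms} apply to such universes as they stand, with
$p_*$ meaning transport in $\mathit{El}$.

We build examples by attaching tags to the types of a univalent universe.
With a constant type of tags this device is due to Lumsdaine
\cite{Lumsdaine}.

\begin{theorem}\label{thm:indep}
  For Tarski-style universes, none of the axioms (1), (2), (3) and (6) is
  derivable from the other three.
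\end{theorem}
\begin{proof}
  For axiom (6) use Theorems~\ref{thm:card} and~\ref{thm:op}. For the others
  we work in type theory with a univalent universe $\U$, which is consistent
  \cite{KL}. Suppose that we have a family $J:\U\to\U$ of \emph{tags}, a
  default tag in each $J(X)$, and an operation
  \[
    \sigma: J(X)\to\Bigl(\prod_{x:X}J(Y(x))\Bigr)\to
    J\Bigl(\sum_{x:X}Y(x)\Bigr)
  \]
  for all $X:\U$ and $Y:X\to\U$. Then $V\defeq\sum_{X:\U}J(X)$ is a
  Tarski-style universe with $\mathit{El}\defeq\fst$, where codes for
  $\Sigma$-types are tagged using $\sigma$ and all other type formers use
  the default. The default tags make $\U$ a retract of $V$, so $V$ is not a
  set and (6) holds. By univalence, two codes are equal if there is an
  equivalence of their underlying types which carries one tag to the other.
  We make three choices of tags.

  \emph{Only (1) fails.} Let $J(X)\defeq(\neg X\to 2)$, and let the default
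  tags and all values of $\sigma$ be constantly $\false$. Both sides of (2)
  carry the default tag, so (2) holds. Axiom (3) holds because $J(1)$ is a
  proposition. If $A$ is $0$ with the tag that is constantly $\true$, then
  the tag of $A$ takes the value $\true$ and that of $\sum_{a:A}1$ does not.
  This refutes (1).

  \emph{Only (2) fails.} Let $J(X)$ be the type of maps $R:X\to X\to 2$ such
  that $R\,x\,x=\true$ for all $x$. Let the default be constantly $\true$,
  and put $\sigma(R,S)\,(x,y)\,(x',y')\defeq R\,x\,x'$. The equivalence
  $a\mapsto(a,*)$ preserves tags, so (1) holds. Axiom (3) again holds
  because $J(1)$ is a proposition. Now let $A$ be $2$ tagged with its
  equality test, and let $B$ and all values of $C$ be the code for $1$. The
  tag on the left of (2) takes the value $\false$ and the tag on the right
  does not. This refutes (2).

  \emph{Only (3) fails.} Let $J(X)\defeq(X\to 2)$ with default constantly
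  $\false$, and put $\sigma(s,t)(x,y)\defeq s(x)\vee t(x)(y)$. Boolean
  disjunction is associative and commutative with unit $\false$, so the
  equivalences $a\mapsto(a,*)$ and $(a,b,c)\mapsto(b,a,c)$ preserve tags.
  Hence (1) and (2) hold. But $1$ tagged with $\true$ is contractible and
  differs from the code for $1$, which is tagged with $\false$. This refutes
  (3).
\end{proof}

\section{An application to the conjecture of Orton and Pitts}\label{sec:open}

Voevodsky showed that function extensionality needs no computation rule: if
pointwise equal functions are always equal, then the canonical map
$(f=g)\to(f\sim g)$ is an equivalence \cite[Section 4.9]{HoTT}. The analogy
led Orton and Pitts to the following statement.

\begin{conjecture}[{\cite[Conjecture 6.2]{OP}}]\label{conj}
  If $\UA$ holds then $\U$ is univalent.
\end{conjecture}

The cardinal model shows that this is not derivable, but it leaves open
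whether the conjecture can also fail for other reasons, for instance in a
model with higher types or in one without excluded middle. The dichotomy
shows that it cannot.

\begin{theorem}\label{thm:conj}
  In the type theory of Section~\ref{sec:prelim}, Conjecture~\ref{conj} is
  logically equivalent to each of
  \[
    \neg\bigl(\UA\times\isSet(\U)\bigr)
    \qquad\text{and}\qquad
    \neg\bigl(\UA\times\Dec(\U)\bigr).
  \]
  In particular it holds if $\U$ is not a set, if some type in $\U$ is not a
  set, or if excluded middle for propositions in $\U$ is false.
\end{theorem}
\begin{proof}
  Univalence contradicts both $\isSet(\U)$ and $\Dec(\U)$ by
  Corollary~\ref{cor:axioms}, so the conjecture implies both negations.
  Conversely, given $\ua:\UA$, either negation excludes case (II) of
  Theorem~\ref{thm:main}, leaving case (I). Each of the last three
  conditions also excludes case (II).
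\end{proof}

A model may validate neither a statement nor its negation. For example, the
product of a univalent model with the cardinal model validates naive
univalence, but neither univalence nor $\isSet(\U)$. The semantic form of
Theorem~\ref{thm:conj} says that every countermodel has a part which behaves
like the second factor.

\begin{corollary}
  Suppose that a model of the type theory of Section~\ref{sec:prelim} has a
  closed term of type $\UA$ but no closed proof that $\U$ is univalent. Then
  in the context consisting of the single assumption $\chi=\false$ the type
  $0$ has no terms, $\U$ and all of its types are sets, and $\Dec(\U)$
  holds.
\end{corollary}
\begin{proof}
  Case (II) holds in this context by Theorem~\ref{thm:main}. A term of type
  $0$ in it would give a closed proof of $\chi=\true$, by case analysis on
  $\chi$, and hence a closed proof of univalence.
\end{proof}

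Our argument uses the natural numbers in two places: to form orbits in
Lemma~\ref{lem:detect}, and in the last step of
Theorem~\ref{thm:classical}. We do not know whether Theorem~\ref{thm:loop}
holds for universes that are not assumed to contain $\N$.

\end{document}
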